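\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\def\N{{\mathbf N}}
\def\R{{\mathbf R}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\newtheorem{theorem}{Theorem}

\title{Homoclinic groups and transpositions of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V.V.~Ryzhikov proved that two weakly mixing automorphisms with ergodic weakly
homoclinic groups can have opposite homoclinic behaviour along subsets of two
prescribed infinite sets of times. We give a short self-contained proof. The
examples come from one explicit recursion, and their homoclinic elements are the
transpositions of independent coordinates. No cutting and stacking, infinite
measure spaces or density theorems for groups are needed. We also reprove the
ergodicity of the weakly homoclinic group for weakly mixing Gaussian and Poisson
systems, and its triviality for mixing automorphisms of rank one.

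Bibliography: 11 titles. MSC: 28D05, 37A25.

Key words and phrases: homoclinic groups, Gaussian systems, Poisson suspensions,
zero--one law, lacunary sequences, rank one.
\end{abstract}

\section{Introduction}

We consider automorphisms of a standard nonatomic probability space $(X,\mu)$.
An automorphism $T$ is identified with the operator $T\ph=\ph\circ T$ on
$L_2(\mu)$. Products are products of operators, and convergence is strong unless
stated otherwise.

{\bf The homoclinic group} $H(T)$, which goes back to M.I.~Gordin \cite{G},
consists of the automorphisms $R$ with $T^{-n}RT^n\to I$ as $n\to\infty$. It is
ergodic for Bernoulli shifts. Here a family of automorphisms is called
\emph{ergodic} if every set invariant under all its members has measure $0$
or~$1$. J.~King \cite{K} found an example of zero entropy with ergodic $H(T)$,
and V.V.~Ryzhikov \cite{R14} showed that every mixing Poisson suspension has this
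property.

{\bf The groups $H_P$ and $WH$.} For an infinite set $P\subset\N$, Ryzhikov
\cite{R16,R19} introduced the $P$-homoclinic and weakly homoclinic groups
$$H_P(T)=\{R:\ T^{-n}RT^n\to I,\ n\in P,\ n\to\infty\},$$
$$WH(T)=\Big\{R:\ \frac1N\sum_{n=1}^N T^{-n}RT^n\to I,\ N\to\infty\Big\}.$$
Our aim is a simpler proof of his result \cite[Theorem 1]{R19}. (Theorem numbers
in \cite{R19} refer to the arXiv text.)

\begin{theorem}\label{main}
Let $C',D'\subset\N$ be infinite. There exist infinite sets $C\subset C'$,
$D\subset D'$ and weakly mixing automorphisms $S$, $T$ for which the four groups
$H_C(S)$, $H_D(T)$, $WH(S)$, $WH(T)$ are ergodic, while $H_D(S)=H_C(T)=\{I\}$.
\end{theorem}

{\bf Relation to earlier work.} The only earlier proof we know is that of
\cite{R19}, outlined in \cite{R16}. It builds two coupled rank-one
transformations of an infinite measure space and passes to their Poisson or
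Gaussian suspensions. The homoclinic elements come from transformations with
support of finite measure, or from finite-rank perturbations of the identity.
Their ergodicity is deduced from three facts: they are dense in the group of all
transformations (or all orthogonal operators), the suspension map is continuous,
and that whole group acts ergodically.

We keep Ryzhikov's plan of suspending an operator that is mixing along one set
and rigid along the other, and our homoclinic elements are special cases of his.
The two substantial steps are replaced as follows.
\begin{itemize}
\item In place of the rank-one constructions we use one multiplication operator,
given by the recursion (\ref{rec}). The recursion is the classical device for
interpolation on lacunary sets (see, for example, \cite{KR}), applied with a
parameter.
\item In place of the large groups we use transpositions of two coordinates.
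They are homoclinic by the single inequality (\ref{key}) and ergodic by the
Hewitt--Savage zero--one law \cite{HS}, whose short proof is included.
\end{itemize}
The existence of systems that are mixing and rigid along subsequences of given
sequences is well known. See \cite{BJLR} for category arguments and \cite{Z} for
Gaussian examples built from lacunary series.

The paper contains:

(\S2) the proof of Theorem \ref{main}, together with the ergodicity of $WH$ for
all weakly mixing Gaussian and Poisson systems \cite[Theorem 5]{R19};

(\S3) an independent counting proof that $WH$ is trivial for mixing automorphisms
of rank one \cite[Theorem 8]{R19}.

Some remarks are collected in \S4. No result of \cite{R16,R19} is used. For the
standard notions see \cite{CFS}.

\section{Homoclinic groups of Gaussian and Poisson actions}

We say that $T$ is \emph{mixing along $P$} if
$\langle T^n\ph,\psi\rangle\to\langle\ph,1\rangle\langle1,\psi\rangle$ along $P$
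for all $\ph,\psi\in L_2(\mu)$. Such a $T$ has no nonconstant eigenfunctions, so
it is weakly mixing. Equivalently,
$\frac1N\sum_{n=1}^N|\langle T^n\ph,\psi\rangle|\to0$ whenever $\psi$ has zero
mean.

Since $T$ is unitary,
\begin{equation}\label{test}
\|T^{-n}RT^n\ph-\ph\|=\|(R-I)T^n\ph\|.
\end{equation}
Thus $R\in H_P(T)$ if the right side tends to $0$ along $P$, and $R\in WH(T)$ if
its Ces\`aro means tend to $0$. It suffices to check this for a family of
functions $\ph$ with dense linear span. If $T^n\to I$ along $P$, the right side
tends to $\|R\ph-\ph\|$, and so $H_P(T)=\{I\}$.

\medskip
{\bf Transpositions.} Let $(X,\mu)=(X_0,\mu_0)^{\N}$. A \emph{transposition}
exchanges two coordinates and leaves the others in place. The transpositions form
an ergodic family \cite{HS}. Indeed, let $A$ be invariant under all of them.
Choose a set $B$ that depends on the first $m$ coordinates and has
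$\mu(A\triangle B)<\eps$. The product $\pi$ of the transpositions $(k,k+m)$,
$k\le m$, preserves $A$, and $\pi B$ is independent of $B$. Therefore
$$|\mu(A)-\mu(B)^2|=|\mu(A\cap\pi A)-\mu(B\cap\pi B)|<2\eps,$$
and letting $\eps\to0$ gives $\mu(A)=\mu(A)^2$.

\medskip
{\bf Gaussian automorphisms.} We recall the definition. Let $X=\R^{\N}$, with
independent standard normal coordinates $x_k$. Take a real Hilbert space with
orthonormal basis $e_1,e_2,\dots$, and for a vector $f$ put
$\hat f(x)=\sum_k(f,e_k)x_k$. This is a centred normal variable of variance
$\|f\|^2$. For an orthogonal operator $U$, the variables $\widehat{Ue_k}$ are
again independent and standard normal. Hence the map
$G=G(U):x\mapsto(\widehat{Ue_k}(x))_k$ preserves $\mu$. It satisfies
$G\hat f=\widehat{Uf}$, and its inverse is $G(U^{-1})$.

The functions $\ph_f=e^{i\hat f}$ have dense linear span in $L_2(\mu)$, by
uniqueness of the Fourier transform in finitely many coordinates. Moreover,
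$$G^n\ph_f=\ph_{U^nf},\qquad
\langle G^n\ph_f,\ph_g\rangle=e^{-\|U^nf-g\|^2/2}.$$
Consequently, if $U^n\to I$ along $P$, then $G^n\to I$ along $P$. If $U^n\to0$
weakly along $P$, the scalar product tends to
$e^{-\|f\|^2/2}e^{-\|g\|^2/2}=\langle\ph_f,1\rangle\langle1,\ph_g\rangle$, so $G$
is mixing along $P$.

\begin{theorem}\label{gauss}
Let $G$ be a Gaussian automorphism. If $G$ is weakly mixing, then $WH(G)$ is
ergodic. If $G$ is mixing along $P$, then $H_P(G)$ is ergodic.
\end{theorem}

Proof. Let $R$ exchange $x_k$ and $x_l$. For every vector $g$,
$$R\hat g-\hat g=(g,e_k-e_l)\,(x_l-x_k).$$
Take $g=U^nf$ and use $|e^{ia}-e^{ib}|\le|a-b|$ to get
\begin{equation}\label{key}
\|(R-I)G^n\ph_f\|\le\sqrt2\,|(U^nf,e_k-e_l)|
=\sqrt2\,|\langle G^n\hat f,\,x_k-x_l\rangle|.
\end{equation}
The function $x_k-x_l$ has zero mean. So the right side tends to $0$ in the
Ces\`aro sense under the first hypothesis, and along $P$ under the second. By
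(\ref{test}), the group in question contains all transpositions and is therefore
ergodic. \hfill$\square$

\medskip
To obtain Theorem \ref{main} it remains to prescribe some powers of an operator.
Let $V$ denote multiplication by $e^{2\pi it}$ in the complex space $L_2[0,1]$.
By the Riemann--Lebesgue lemma, $V^j\to0$ weakly.

\begin{theorem}\label{interp}
Let $n_j$ be positive integers with $n_{j+1}\ge(j+1)n_j$, and let $a_j$ be
arbitrary integers, $j\ge1$. There is a unitary operator $U$ such that
$\|U^{n_j}-V^{a_j}\|\le2\pi/j$ for all $j$.
\end{theorem}

Proof. Writing $\{\cdot\}$ for the fractional part, define Borel functions on
$[0,1]$ by
\begin{equation}\label{rec}
\theta_0=0,\qquad
\theta_j(t)=\theta_{j-1}(t)+\frac{\{a_jt-n_j\theta_{j-1}(t)\}}{n_j}.
\end{equation}
Then $n_j\theta_j(t)\equiv a_jt\pmod 1$ and $0\le\theta_j-\theta_{j-1}<1/n_j$.
So the limit $\theta=\lim\theta_j$ exists, and
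$$0\le n_j(\theta-\theta_j)\le\sum_{m\ge1}\frac{n_j}{n_{j+m}}
\le\sum_{m\ge1}\frac1{(j+1)^m}=\frac1j.$$
Multiplication by $e^{2\pi i\theta(t)}$ is the required operator.
\hfill$\square$

\medskip
{\bf Proof of Theorem \ref{main}.} Choose positive integers $n_j$ with
$n_{j+1}\ge(j+1)n_j$, taking $n_j\in C'$ for odd $j$ and $n_j\in D'$ for even
$j$. Put $C=\{n_1,n_3,\dots\}$ and $D=\{n_2,n_4,\dots\}$. Apply Theorem
\ref{interp} with $a_j=j$ for odd $j$ and $a_j=0$ for even $j$. Then $U^n\to0$
weakly along $C$, and $U^n\to I$ along $D$.

Regard $L_2[0,1]$ as a real Hilbert space with scalar product
${\rm Re}\langle\cdot,\cdot\rangle$, and set $S=G(U)$. This automorphism is
mixing along $C$, hence weakly mixing. By Theorem \ref{gauss}, $H_C(S)$ and
$WH(S)$ are ergodic. Since $S^n\to I$ along $D$, we have $H_D(S)=\{I\}$.
Exchanging ``odd'' and ``even'' in the definition of $a_j$ gives $T$.
\hfill$\square$

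\medskip
{\bf Poisson suspensions.} These were not needed above, but the same
transpositions work for them. Let $\tau$ be an automorphism of a standard
nonatomic space $(Y,\nu)$ of infinite $\sigma$-finite measure. Its suspension
$G$ acts by $x\mapsto\tau(x)$ on the Poisson configurations $x\subset Y$ of
intensity $\nu$. For sets of finite measure, the counts $N_A(x)=|x\cap A|$ have
means $\nu(A)$ and covariances ${\rm Cov}(N_A,N_B)=\nu(A\cap B)$.

\begin{theorem}\label{poisson}
Both assertions of Theorem \ref{gauss} hold for Poisson suspensions.
\end{theorem}

Proof. Identify $Y$ with $\N\times[0,1)$. A Poisson configuration is then a
sequence of independent identically distributed configurations in $[0,1)$. Let
$R$ exchange the $k$th and $l$th of them. The configurations $x$ and $Rx$
coincide outside $B=\{k,l\}\times[0,1)$.

Let $|\ph|\le1$, and let $\ph$ depend only on $x\cap A$ for some $A$ of finite
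measure. Such functions have dense linear span. The function $G^n\ph$ depends
only on $x\cap\tau^{-n}A$. It therefore takes equal values at $x$ and $Rx$ unless
one of them meets $\tau^{-n}A\cap B$. That event has probability at most
$2\nu(\tau^{-n}A\cap B)$, so
$$\|(R-I)G^n\ph\|^2\le8\,\nu(\tau^{-n}A\cap B)
=8\,\langle G^nN_A,\,N_B-\nu(B)\rangle.$$
The function $N_B-\nu(B)$ has zero mean, and we conclude as after (\ref{key}).
\hfill$\square$

\section{Rank one and the weakly homoclinic group}

An automorphism $T$ has \emph{rank one} if there are partitions
$$\xi_j=\{E_j,\ TE_j,\ \dots,\ T^{h_j-1}E_j,\ \tilde E_j\}$$
such that every measurable set is a limit in measure of $\xi_j$-measurable sets.
The sets $T^pE_j$, $0\le p<h_j$, are called levels. As $\mu$ is nonatomic,
$h_j\to\infty$ and $h_j\mu(E_j)\to1$.

The proof of the next theorem in \cite{R19} splits the graph of a homoclinic
element according to pairs of levels and studies limits of almost invariant
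measures on $X\times X$. We also use pairs of levels, but a fine enough partition
reduces the rest to counting. The comparison of a tower's name with its shifts
goes back to Ornstein \cite{O}.

\begin{theorem}\label{rank}
A mixing automorphism $T$ of rank one has $WH(T)=\{I\}$.
\end{theorem}

Proof. Fix $0<\eps<1$. There is a measurable function $\alpha$ with finitely many
values such that
\begin{equation}\label{fine}
\mu(\alpha=\alpha\circ T^m)<\eps/4\qquad\mbox{for all }m\ne0.
\end{equation}
To see this, let $X=[0,1)$ and $\alpha(x)=\lfloor2^rx\rfloor$ with
$2^{-r}<\eps/4$. By mixing, the left side tends to $2^{-r}$ as $|m|\to\infty$, so
(\ref{fine}) fails for only finitely many $m$. For every $m\neq0$ the left side
decreases to $\mu(T^mx=x)=0$ as $r$ grows. A larger $r$ thus removes the
exceptions.

Choose $\xi_j$-measurable functions $\alpha_j$ with
$\delta_j=\mu(\alpha_j\ne\alpha)\to0$. Put $M_j=\lfloor\eps h_j\rfloor$ and
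$$Y_j=\bigcup_{0\le p<h_j-M_j}T^pE_j,\qquad
d_j(x,y)=\frac{\#\{1\le n\le M_j:\ \alpha_j(T^nx)\ne\alpha_j(T^ny)\}}{M_j}.$$
Note that $M_j\mu(E_j)\to\eps$ and $\mu(Y_j)\to1-\eps$.

Suppose $x,y\in Y_j$ lie in different levels $T^pE_j$ and $T^qE_j$. Each
$n\in\{1,\dots,M_j\}$ with $\alpha_j(T^nx)=\alpha_j(T^ny)$ gives a whole level
$T^{p+n}E_j$ on which $\alpha_j=\alpha_j\circ T^{q-p}$. By (\ref{fine}),
$$(1-d_j(x,y))\,M_j\,\mu(E_j)\le\eps/4+2\delta_j.$$
So once $j$ is large, $d_j(x,y)\ge1/2$ for all such pairs.

Now let $R\in WH(T)$. For an indicator function $\ph$ and $N\to\infty$,
$$\frac1N\sum_{n=1}^N\mu\big(\ph(T^nRx)\ne\ph(T^nx)\big)
=2\Big\langle\ph-\frac1N\sum_{n=1}^NT^{-n}RT^n\ph,\ \ph\Big\rangle\to0.$$
Apply this to the indicators of the sets $\{\alpha=c\}$. Replacing $\alpha$ by
$\alpha_j$ costs at most $2\delta_j$, so $\int d_j(x,Rx)\,d\mu\to0$. Hence the
set of $x$ for which $x$ and $Rx$ lie in different elements of $\xi_j$ has
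measure at most
$$2\mu(X\setminus Y_j)+2\int d_j(x,Rx)\,d\mu=2\eps+o(1).$$
Approximating any measurable $A$ by $\xi_j$-measurable sets, we get
$\mu(A\triangle R^{-1}A)\le2\eps$. Since $\eps$ is arbitrary, $R=I$.
\hfill$\square$

\section{Concluding remarks and questions}

1. The proof of Theorem \ref{main} gives a continuum of examples at once. Fix a
sequence $n_j$ as in Theorem \ref{interp} and an infinite set $A\subset\{n_j\}$.
Put $a_j=j$ if $n_j\in A$, and $a_j=0$ otherwise. The resulting Gaussian
automorphism $S_A$ is weakly mixing, and $WH(S_A)$ is ergodic. For an infinite
$P\subset\{n_j\}$, the group $H_P(S_A)$ is ergodic if $P\setminus A$ is finite.
Otherwise it is contained in $H_{P\setminus A}(S_A)=\{I\}$.

2. The groups $H_C(S)$ and $H_D(T)$ can be identified exactly. The automorphism
$B=G(V)$ is a Bernoulli shift, since $V$ shifts the real basis
$e^{2\pi ikt}$, $ie^{2\pi ikt}$, $k\in{\mathbf Z}$. In the proof of Theorem
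\ref{main}, replace the nonzero values $a_j=j$ by $a_j=\lceil j/2\rceil$. We have
$$\|S^{n_j}\ph_f-B^{a_j}\ph_f\|\le\|U^{n_j}f-V^{a_j}f\|\to0,$$
and likewise for $T$. By (\ref{test}), $H_C(S)=H_D(T)=H(B)$.

3. Mixing enters the proof of Theorem \ref{rank} only through (\ref{fine}), which
fails for rigid automorphisms when $\eps$ is small. Can a rigid automorphism of
rank one have an ergodic weakly homoclinic group? This question from
\cite[\S5]{R19} is not settled by our argument.

\begin{thebibliography}{99}

\bibitem{G} M.I. Gordin, Homoclinical version of CLT, Zap. Nauchn. Sem. LOMI, 184
(1990), 80--91; J. Math. Sci., 68:4 (1994), 451--458.

\bibitem{K} J.L. King, On M. Gordin's homoclinic question, Internat. Math. Res.
Notices, 1997, no.~5, 203--212.

\bibitem{R14} V.V. Ryzhikov, Ergodic homoclinic groups, Sidon constructions and
Poisson suspensions, Tr. Mosk. Mat. Obs., 75:1 (2014), 93--103; arXiv:1404.0361.

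\bibitem{R16} V.V. Ryzhikov, Homoclinic invariants of ergodic actions,
arXiv:1611.09166.

\bibitem{R19} V.V. Ryzhikov, Weakly homoclinic groups of ergodic actions, Trans.
Moscow Math. Soc., 80 (2019), 83--94; arXiv:1901.09028.

\bibitem{KR} K. Kunen, W. Rudin, Lacunarity and the Bohr topology, Math. Proc.
Cambridge Philos. Soc., 126 (1999), 117--137.

\bibitem{HS} E. Hewitt, L.J. Savage, Symmetric measures on Cartesian products,
Trans. Amer. Math. Soc., 80 (1955), 470--501.

\bibitem{BJLR} V. Bergelson, A. del Junco, M. Lema\'nczyk, J. Rosenblatt,
Rigidity and non-recurrence along sequences, arXiv:1103.0905.

\bibitem{Z} R. Zelada, Mixing and rigidity along asymptotically linearly
independent sequences, arXiv:2207.11787.

\bibitem{CFS} I.P. Cornfeld, S.V. Fomin, Ya.G. Sinai, Ergodic Theory, Springer,
New York, 1982.

\bibitem{O} D.S. Ornstein, On the root problem in ergodic theory, Proc. Sixth
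Berkeley Symp. Math. Statist. Probab., vol.~II, Univ. California Press, 1972,
347--356.

\end{thebibliography}
\end{document}
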